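\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Coding over Sets at the Sphere-Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study codes for DNA storage whose codewords are sets of $M$ sequences of length $L$, at most $t$ of which suffer at most $\varepsilon$ errors each. The known bounds on their redundancy differ by a factor of about two. For $M=2^{\beta L}$ with $\beta<1/2$, we show that a code for well-separated ordered sequences can be turned into a code over sets at the cost of a constant number of bits. This determines the optimal redundancy for substitutions up to an additive constant when $\varepsilon=1$ or $t=1$. Together with new block codes of distance five, it determines the leading term, for every $\varepsilon$, for edits in two sequences and for deletions in up to four sequences. For all larger $t$ we improve the leading term of the Gilbert--Varshamov bound. In particular, deletions require less redundancy than substitutions for every $t$, which answers a question of Wei and Schwartz. We also give polynomial-time codes that reduce their redundancy of about $(8t+2)\log M$ to about $2t\log M$.
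\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{DNA} storage system keeps a file in a large number of short strands. The strands share one container, so the reader receives them in no particular order, and some of them are damaged during synthesis or sequencing. An index in every strand would restore the order, but it costs a number of redundant bits that is linear in the number of strands. When errors are few, this is far more than error correction itself requires.

Lenz et al.~\cite{Lenz} modeled the stored data as a set of $M$ sequences of length $L$. Suppose that no sequence is lost and that at most $t$ sequences suffer at most $\varepsilon$ errors each. For substitutions, their sphere-packing and Gilbert--Varshamov bounds place the leading term of the optimal redundancy between $t\log M$ and $2t\log M$. For deletions, their upper bound has leading term $t\log M$. Indexed sets were treated in~\cite{Anchor}. Sima, Raviv and Bruck~\cite{Sliced,Robust} considered $t$ errors in total, and constructed codes that are optimal up to a constant factor.

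The work closest to ours is that of Wei and Schwartz~\cite{WS}. They settled the leading term when an erroneous sequence may be corrupted arbitrarily. For fixed $\varepsilon$, they proved a lower bound of $\floor{t/2}\log M$ for deletions, and constructed explicit codes for substitutions with leading term $(8t+2)\log M$. A gap of about two remained for both error types. They also asked whether, for $t\ge2$, deletions can be corrected with less redundancy than the lower bound for substitutions. We know of no later improvement of these leading coefficients. For a single long string, a different problem, En Gad~\cite{EnGad} recently lowered the coefficient from $2t$ to $2t-1$ by another method.

Let $M=2^{\beta L}$. Our existence results assume $\beta<1/2$. This includes the ranges of the two results of~\cite{WS} just quoted, which need $\beta<1/3$ and $\beta<1/4$, respectively. We prove the following.
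\begin{enumerate}
\item Every code for well-separated \emph{ordered} sequences yields a code over sets with only $O(1)$ additional bits of redundancy (Theorem~\ref{th:order}).
\item For substitutions with $\varepsilon=1$ or $t=1$, the optimal redundancy is $t\log M+t\varepsilon\log L+O(1)$. For $t$ substitutions in total, it is $t\log(ML)+O(1)$ (Theorem~\ref{th:main} and Corollary~\ref{cor:sliced}).
\item For every $\varepsilon$, the leading term is $t\log M$ for substitutions or edits when $t\le2$, and $\floor{t/2}\log M$ for deletions when $t\le4$. For all larger $t$ we lower the coefficient in the upper bound, and the question of~\cite{WS} has a positive answer for every $t$ (Theorem~\ref{th:main} and Corollary~\ref{cor:question}).
\item Redundancy $2t\log M+O(\log L)$ for substitutions or edits, and $t\log M+O(\log L)$ for deletions, is attainable with polynomial-time encoding and decoding, for every $\beta<1$ (Theorem~\ref{th:explicit}).
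\end{enumerate}
Tables~\ref{tab:1} and~\ref{tab:2} compare these results with earlier ones. The first three items are existence results, and the leading term remains undetermined in two rows of Table~\ref{tab:1}.

Section~\ref{sec:prelim} fixes the model and lists the results we quote. Section~\ref{sec:order} passes from ordered codes to codes over sets, and Section~\ref{sec:block} constructs the block codes we need. Section~\ref{sec:codes} contains the bounds and the explicit constructions.

\begin{table}[ht]
\centering
\caption{Coefficient of $\log M$ in the optimal redundancy. The symbol $*$ marks a redundancy determined up to an additive constant.}
\label{tab:1}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\hline\hline
Channel & Lower bound & Previous upper bound \cite{Lenz} & New upper bound\\
\hline
$(0,t,1)_\bS$ & $t$ \cite{Lenz} & $2t$ & $t$ \ $*$\\
$(0,1,\varepsilon)_\bS$ & $1$ \cite{Lenz} & $2$ & $1$ \ $*$\\
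$(0,2,\varepsilon)_\bS$ & $2$ \cite{Lenz} & $4$ & $2$\\
$(0,t,\varepsilon)_\bS$, $t\ge3$, $\varepsilon\ge2$ & $t$ \cite{Lenz} & $2t$ & $2t-2+1/(2t-1)$\\
\hline
$(0,t,\varepsilon)_\bD$, $2\le t\le4$ & $\floor{t/2}$ \cite{WS} & $t$ & $\floor{t/2}$\\
$(0,t,\varepsilon)_\bD$, $t\ge5$ & $\floor{t/2}$ \cite{WS} & $t$ & $t-2+1/(t-1)$\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Redundancy attained in $\poly(M)$ time, without lower-order terms. The parameter $\delta$ is defined in Section~\ref{sec:explicit}.}
\label{tab:2}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
\hline\hline
Channel & Previous & Ref. & New & Ref.\\
\hline
$(0,t,\varepsilon)_\bS$ & $(8t+2)\log M$ & \cite[Cor.~17]{WS} & $2t\log M$ & Thm.~\ref{th:explicit}\\
$(0,t,\varepsilon)_\bD$ & $(16t\varepsilon+2)\log M$ & \cite[Thm.~2]{Robust} & $t\log M$ & Thm.~\ref{th:explicit}\\
$(s,t,\bullet)_\bT$ & $\delta L+4\delta\log\log M$ & \cite[Cor.~9]{WS} & $\delta L$ & Prop.~\ref{prop:bullet}\\
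\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and $V=\{0,1\}^L$. The positive integers $t,\varepsilon$ and the number $0<\beta<1$ are fixed, and implied constants may depend on them. We take $L$ sufficiently large and $M=2^{\beta L}$, with $\beta L$ an integer.

The edit distance $d_E(x,y)$ is the least number of insertions, deletions and substitutions that turn $x$ into $y$. If $x,y\in V$ and $d_E(x,y)\le r\le L$, then $x$ and $y$ have a common subsequence of length $L-r$. Hence
\begin{equation}\label{eq:ball}
|\{y\in V: d_E(x,y)\le r\}|\le\binom{L}{r}^2 2^r .
\end{equation}
For $r=2\varepsilon$, the right side is at most $\Delta=(2L)^{4\varepsilon}$.

\subsection{The Channel}

We use the model of~\cite{Lenz,WS}. The error type $\bT$ is $\bS$ (substitutions), $\bD$ (deletions), or $\bL$ (any mixture of insertions, deletions and substitutions). The input of the \emph{$(s,t,\varepsilon)_\bT$-channel} is an $M$-subset of $V$. At most $s$ of its sequences are lost, and at most $t$ suffer at most $\varepsilon$ errors of type $\bT$ each. The output is the set of resulting strings, so equal strings merge. The symbol $\bullet$ in place of $\varepsilon$ means that the number of errors in a sequence is not limited.

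An \emph{$(s,t,\varepsilon)_\bT$-correcting code} is a family $\mathcal S$ of inputs, no two of which have a common output. Its redundancy is $\log\binom{2^L}{M}-\log|\mathcal S|$. We write $r_\bT(t,\varepsilon)$ for the least redundancy of a $(0,t,\varepsilon)_\bT$-correcting code, and put
\[
w=\begin{cases}2t,&\bT\in\{\bS,\bL\},\\ t,&\bT=\bD.\end{cases}
\]

The \emph{ordered} $(0,t,\varepsilon)_\bT$-channel applies the same errors to a tuple in $V^M$ and outputs the resulting tuple. A code for it is an \emph{ordered code}. Two tuples with a common output differ in at most $w$ entries. For deletions, this holds because the lengths in the output identify the erroneous entries.

\subsection{Some Known Bounds and Codes}

\begin{lemma}[{\cite[Thm.~7]{Lenz}}]\label{lem:packing}
We have $r_\bL(t,\varepsilon)\ge r_\bS(t,\varepsilon)\ge t\log M+t\varepsilon\log L-O(1)$.
\end{lemma}

Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and minimum Hamming distance at least $d$. Its redundancy in bits is
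\[
\red_q(n,d)=n\log q-\log A_q(n,d).
\]
Shortened binary BCH codes of length $n$ correct $t$ errors with at most $t\ceil{\log(n+1)}$ linear checks~\cite{MS}. For large alphabets we use the codes of Yekhanin and Dumer.

\begin{lemma}[{\cite[Thm.~5]{YD}}]\label{lem:YD}
Let $d\ge3$, and let $q>d-3$ and $m>(d-3)!$ be primes. There is a linear code over $\F_q$ of length $q^m$ and distance at least $d$, with at most $(d-3)m+\ceil{m/(d-2)}+1$ check symbols.
\end{lemma}

We also need a standard variant of Behrend's construction~\cite{Behrend,Ruzsa}.

\begin{lemma}\label{lem:behrend}
For large $P$, there is a set $B$ of $P2^{-O(\sqrt{\log P})}$ integers in $[0,P/3)$ in which $b_1+b_2+b_3=3b_4$ implies $b_1=b_2=b_3=b_4$.
\end{lemma}

\begin{IEEEproof}
Let $k=\floor{\sqrt{\log P}}$ and $h=\floor{P^{1/k}/3}$. Some sphere centered at the origin contains at least $h^k/(kh^2)$ points of $\{0,\dots,h-1\}^k$. Read these points as integers in base $3h$. The equation involves no carries, so it holds for the points themselves, and strict convexity forces them to coincide.
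\end{IEEEproof}

\section{From Ordered Codes to Codes over Sets}\label{sec:order}

Throughout this section $\beta<1/2$. Fix $0<\rho<1/6$ such that $2\beta+2H(3\rho)+3\rho<1$, where $H$ is the binary entropy function, and let $R=\floor{\rho L}$. A tuple $(x_1,\dots,x_M)\in V^M$ is \emph{separated} if $d_E(x_i,x_j)>3R$ for all $i\ne j$. By~\eqref{eq:ball}, the fraction of tuples that are not separated is at most
\begin{equation}\label{eq:sep}
M^2\,2^{(2H(3\rho)+3\rho-1)L}=o(1).
\end{equation}

The constructions in~\cite{Robust,WS} sort the sequences by their addresses, and spend a multiple of $t\log M$ bits on protecting the addresses. We instead let each set choose a noisy ordered copy of itself, and read the order from that copy. The choices are coupled so that, after a constant-factor loss in the number of sets, confusable sets always choose the same copy. The coupling uses exponential clocks with a winning margin, a tool from randomized rounding and low-diameter graph decomposition~\cite{CKR,BNS,MPX}.

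\begin{theorem}\label{th:order}
Let $\cC\subseteq V^M$ consist of separated tuples, let $0\le\ell\le R$, and put $\kappa=2^{2\ell/\rho}$. There is a subset $\cC^*\subseteq\cC$ with
\[
|\cC^*|\ge\frac{|\cC|}{2\kappa\,M!}
\]
that has the following property. If $X,X'\in\cC^*$ and a permutation $\pi$ of $[M]$ satisfy
\begin{equation}\label{eq:close}
\sum_{i=1}^M d_E(x_i,x'_{\pi(i)})\le\ell,
\end{equation}
then $\pi$ is the identity.
\end{theorem}

\begin{IEEEproof}
Let $\theta=2^{-2/\rho}$, so that $\kappa=\theta^{-\ell}$. A \emph{frame} is any tuple $Z=(z_1,\dots,z_M)\in V^M$. It \emph{fits} a tuple $X$ if $d_E(x_i,z_i)\le R$ for all $i$. Put $D(X,Z)=\sum_i d_E(x_i,z_i)$. For an $M$-subset $S$ of $V$, define
\[
W_S(Z)=\sum_{X}\theta^{D(X,Z)},
\]
where $X$ runs over the $M!$ orderings of $S$.

Attach independent exponential random variables $E_Z$ of rate $1$ to the frames. The same variables are used for all sets. We say that $S$ \emph{elects} $Z$ if
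\[
\frac{\kappa E_Z}{W_S(Z)}<\frac{E_Y}{W_S(Y)}\qquad\text{for every frame }Y\ne Z.
\]
Let $\cC^*$ consist of those $X\in\cC$ whose underlying set elects a frame that fits $X$.

\textbf{Step 1: Close sets elect the same frame.} Suppose that $X,X',\pi$ satisfy~\eqref{eq:close}, and let $S,S'$ be the underlying sets. The bijection $x_i\mapsto x'_{\pi(i)}$ pairs the orderings of $S$ with those of $S'$. By the triangle inequality, the distances $D$ of two paired orderings from any frame differ by at most $\ell$. Thus, for every frame $Y$,
\begin{equation}\label{eq:ratio}
\kappa^{-1}\le W_S(Y)/W_{S'}(Y)\le\kappa .
\end{equation}
If $S$ elects $Z$ and $S'$ elects $Z'\ne Z$, then
\[
\frac{\kappa E_Z}{W_S(Z)}<\frac{E_{Z'}}{W_S(Z')}
\qquad\text{and}\qquad
\frac{\kappa E_{Z'}}{W_{S'}(Z')}<\frac{E_Z}{W_{S'}(Z)} .
\]
Multiplying these inequalities gives
\[
\kappa^2<\frac{W_S(Z)}{W_{S'}(Z)}\cdot\frac{W_{S'}(Z')}{W_S(Z')},
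\]
which contradicts~\eqref{eq:ratio}. The case $S=S'$ shows that a set elects at most one frame.

\textbf{Step 2: The permutation is trivial.} Suppose in addition that $X,X'\in\cC^*$. By Step~1, one frame $Z$ fits both. For every $i$,
\[
d_E(x'_i,x'_{\pi(i)})\le d_E(x'_i,z_i)+d_E(z_i,x_i)+d_E(x_i,x'_{\pi(i)})\le 2R+\ell\le3R.
\]
Since $X'$ is separated, $\pi(i)=i$.

\textbf{Step 3: The size of $\cC^*$.} Fix $X\in\cC$ with underlying set $S$, and put $N(x)=\sum_{z\in V}\theta^{d_E(x,z)}\ge1$. Then
\[
\sum_Y W_S(Y)=M!\prod_{i=1}^M N(x_i).
\]
Among independent exponential variables, each is the smallest with probability proportional to its rate. Therefore
\begin{equation}\label{eq:elect}
\Pr[S\text{ elects }Z]
=\frac{W_S(Z)/\kappa}{W_S(Z)/\kappa+\sum_{Y\ne Z}W_S(Y)}
\ge\frac{\theta^{D(X,Z)}}{\kappa\,M!\prod_i N(x_i)} .
\end{equation}
The terms of $N(x)$ with $d_E(x,z)>R$ sum to at most $2^L\theta^{\rho L}=2^{-L}$. Hence
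\[
\sum_{Z\text{ fits }X}\theta^{D(X,Z)}
\ge\prod_i\bigl(N(x_i)-2^{-L}\bigr)
\ge(1-M2^{-L})\prod_i N(x_i)\ge\frac12\prod_i N(x_i).
\]
The events in~\eqref{eq:elect} are disjoint for different $Z$, so $\Pr[X\in\cC^*]\ge1/(2\kappa M!)$. By linearity of expectation, some choice of the $E_Z$ gives a set $\cC^*$ of the required size.
\end{IEEEproof}

\begin{corollary}\label{cor:order}
Suppose that, under some probability distribution on ordered codes, every tuple of $V^M$ is a codeword with probability at least $2^{-r}$. Then
\[
r_\bT(t,\varepsilon)\le r+2+4t\varepsilon/\rho=r+O(1).
\]
In particular, this holds if $V^M$ can be partitioned into at most $2^r$ ordered codes.
\end{corollary}

\begin{IEEEproof}
By~\eqref{eq:sep} and averaging, there is an ordered code $\cC$ consisting of at least $2^{ML-r-1}$ separated tuples. Apply Theorem~\ref{th:order} with $\ell=2t\varepsilon$, and suppose that the sets underlying $X,X'\in\cC^*$ have a common output. The entries of a separated tuple are more than $2\varepsilon$ apart, so no two of them merge. The output therefore has $M$ strings, each coming from exactly one $x_i$ and exactly one $x'_{\pi(i)}$. At most $t\varepsilon$ errors occurred on each side, so~\eqref{eq:close} holds and $\pi$ is the identity. Now $X$ and $X'$ have a common output in the ordered channel, whence $X=X'$.

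The underlying sets are thus distinct and form a $(0,t,\varepsilon)_\bT$-correcting code of size at least $2^{ML-r-2}/(\kappa M!)$. The claim follows from $\binom{2^L}{M}\le2^{ML}/M!$.
\end{IEEEproof}

We obtain ordered codes by the tensor-product method~\cite{Wolf}, which is also used in~\cite{Anchor,WS}. Call $\chi:V\to\Z_q$ a \emph{proper coloring} if $\chi(x)\ne\chi(y)$ whenever $x\ne y$ and some string is obtainable from each of $x,y$ by at most $\varepsilon$ errors of type $\bT$. By~\eqref{eq:ball}, greedy coloring gives a proper coloring for every $q\ge\Delta$.

\begin{corollary}\label{cor:block}
If a proper coloring with $q$ colors exists, then $r_\bT(t,\varepsilon)\le\red_q(M,w+1)+O(1)$.
\end{corollary}

\begin{IEEEproof}
Let $C\subseteq\Z_q^M$ be a largest code of distance at least $w+1$, and let $v\in\Z_q^M$ be uniformly random. Consider
\[
\{X\in V^M:(\chi(x_1),\dots,\chi(x_M))\in C+v\}.
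\]
Two distinct tuples with a common output have color vectors at Hamming distance between $1$ and $w$, so this is an ordered code. It contains each tuple with probability $|C|/q^M$, and Corollary~\ref{cor:order} applies.
\end{IEEEproof}

\section{Block Codes of Distance Four and Five}\label{sec:block}

Yekhanin~\cite{Yek} recently proved that $\red_q(n,d)\le(d-3)\log n+O(\sqrt{\log n})$ for fixed $q$ and $d\ge4$. Our alphabets grow like a power of $\log n$, and Theorem~\ref{th:lower} will show that this cannot be avoided. His argument for $d=4$ extends readily to such alphabets, but for $d=5$ it works in a number field that depends on $q$.

As in~\cite{Yek}, we use moment checks and Behrend sets. The argument by lowest differing digit, and the use of a Behrend set with a quadratic check, go back to Ruzsa~\cite{Ruzsa}. The additional idea here is to represent the symbols by integers chosen through the Chinese remainder theorem. Every error pattern then takes a simple form modulo one of a few primes.

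\begin{theorem}\label{th:block}
If $q\ge4$ and $\log q=o((\log n)^{1/3})$, then for $d\in\{4,5\}$,
\[
\red_q(n,d)\le(d-3)\log n+O\bigl((\log n)^{2/3}\log q\bigr).
\]
\end{theorem}

\begin{IEEEproof}
Let $\Sigma=\{0,\dots,q-1\}$.

\textbf{Step 1: Representing the symbols.} There are $K=O(\log q)$ maps $\lambda_1,\dots,\lambda_K:\Sigma\to\{0,1,2,3\}$ such that every assignment of values to at most four distinct symbols agrees with some $\lambda_k$. Indeed, independent uniformly random maps fail with probability at most $(4q)^4(1-4^{-4})^K$.

Let $P=2^{\ceil{(\log n)^{2/3}}}$. For large $n$ we can choose distinct primes $p_1,\dots,p_K\in[P,2P]$. Let $Q$ be their product. For $a\in\Sigma$, define the integer $0\le\Lambda(a)<Q$ by
\[
\Lambda(a)\equiv\lambda_k(a)\pmod{p_k}\qquad\text{for all }k\in[K].
\]
The map $\Lambda$ is injective, and $\log Q=O((\log n)^{2/3}\log q)$.

\textbf{Step 2: Labeling the positions.} Take $B$ from Lemma~\ref{lem:behrend}. Since $B\subseteq[0,P/3)$, for $b_1,\dots,b_4\in B$ and every $k$ we have
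\begin{equation}\label{eq:beh}
b_1+b_2+b_3\equiv3b_4\pmod{p_k}\quad\Longrightarrow\quad b_1=b_2=b_3=b_4 .
\end{equation}
Let $N=P^m$, with $m$ to be chosen. Pick integers $s_k\in[0,p_k^m)$ independently and uniformly. Call an integer $y\in[0,N)$ a \emph{label} if, for every $k$, the $m$ lowest base-$p_k$ digits of $y+s_k$ lie in $B$. The expected number of labels is
\[
N\prod_{k=1}^K(|B|/p_k)^m\ge N^{1-\gamma},\qquad
\gamma=O\bigl(K/\sqrt{\log P}\bigr)=O\bigl(\log q/(\log n)^{1/3}\bigr),
\]
where $\gamma=o(1)$ does not depend on $m$. Take the least $m$ with $N^{1-\gamma}\ge n$. Then
\[
\log N\le\frac{\log n}{1-\gamma}+\log P=\log n+O\bigl((\log n)^{2/3}\log q\bigr).
\]
Fix the $s_k$ so that there are $n$ distinct labels $\xi_1,\dots,\xi_n$. They have the following property.

\emph{Digit property.} For every $k$ and all distinct labels $y_1,\dots,y_g$ with $g\ge2$, there are $b_1,\dots,b_g\in B$, not all equal, such that for all integers $c_1,\dots,c_g$,
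\[
\sum_j c_j=\sum_j c_jy_j=0\quad\Longrightarrow\quad\sum_j c_jb_j\equiv0\pmod{p_k}.
\]
To see this, let $e\ge0$ be the lowest base-$p_k$ position at which the numbers $y_j+s_k$ do not all agree, and let $b_j$ be their digits there. These numbers are distinct modulo $p_k^m\ge N$, so $e<m$ and $b_j\in B$. We can write $y_j+s_k=r+p_k^e(b_j+p_kf_j)$, with integers $f_j$ and with $r$ independent of $j$. The two hypotheses give $\sum_jc_j(b_j+p_kf_j)=0$, as required.

\textbf{Step 3: The checks.} Choose primes $p_0\in(q,2q]$ and $p\in(4QN,8QN]$. For $u\in\Sigma^n$, let
\[
H_0(u)=\Bigl(\sum_i u_i^j\bmod p_0\Bigr)_{j=1}^4,\qquad
H_1(u)=\sum_i\Lambda(u_i)\xi_i\bmod p,\qquad
H_2(u)=\sum_i\Lambda(u_i)\xi_i^2\bmod p .
\]
We show that each fiber of $(H_0,H_1)$ has distance at least $4$, and each fiber of $(H_0,H_1,H_2)$ has distance at least $5$. There are at most $p_0^4p$ and $p_0^4p^2$ fibers, respectively, so the largest ones prove the theorem.

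Suppose that $u,v$ agree on $H_0$ and $H_1$, and differ in exactly $g$ positions, where $1\le g\le4$. By Newton's identities in $\F_{p_0}$, the symbols of $u$ and of $v$ in these positions form the same multiset. Draw an arc $u_i\to v_i$ for each such position. The resulting multigraph has no loops, and its in-degrees equal its out-degrees. It is therefore a simple directed cycle of length $g\in\{2,3,4\}$, or a union of two directed $2$-cycles. Moreover,
\begin{equation}\label{eq:first}
\sum_i\bigl(\Lambda(v_i)-\Lambda(u_i)\bigr)\xi_i=0
\end{equation}
holds over the integers, because the left side is divisible by $p$ and has absolute value less than $4QN$. The coefficients in~\eqref{eq:first} sum to zero.

\textbf{Step 4: One cycle.} Let the cycle be $a_0\to a_1\to\dots\to a_{g-1}\to a_0$, and let $y_1,\dots,y_g$ be the labels of its arcs in this order. Choose $k$ with $\lambda_k(a_j)=j$ for all $j$. Modulo $p_k$, the coefficients in~\eqref{eq:first} are $1,\dots,1,-(g-1)$. The digit property gives $b_1+\dots+b_{g-1}\equiv(g-1)b_g$. After adding $(4-g)b_g$ to both sides, \eqref{eq:beh} shows that all the $b_j$ are equal, a contradiction. This proves the case $d=4$.

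\textbf{Step 5: Two cycles.} Now assume also that $H_2(u)=H_2(v)$. Let the arcs $a\to\bar a$, $\bar a\to a$, $a'\to\bar a'$, $\bar a'\to a'$ have labels $y_1,y_2,y_3,y_4$. Put $c=\Lambda(\bar a)-\Lambda(a)$ and $c'=\Lambda(\bar a')-\Lambda(a')$. Then~\eqref{eq:first} reads
\begin{equation}\label{eq:lin1}
c(y_1-y_2)+c'(y_3-y_4)=0 .
\end{equation}
Substituting this into the equation for $H_2$ gives
\[
c\,(y_1-y_2)(y_1+y_2-y_3-y_4)\equiv0\pmod p .
\]
Each of the three factors has absolute value less than $p$, and the first two are nonzero. Hence
\begin{equation}\label{eq:lin2}
y_1+y_2-y_3-y_4=0 .
\end{equation}

If $\{a,\bar a\}=\{a',\bar a'\}$, we may name the arcs so that $c=c'$. Then~\eqref{eq:lin1} and~\eqref{eq:lin2} give $y_1=y_4$, which is impossible. Otherwise one of $a,\bar a$ lies outside $\{a',\bar a'\}$. Choose $k$ such that $\lambda_k$ is $1$ on this symbol and $0$ on the other symbols involved. Then $c\equiv\pm1$ and $c'\equiv0$ modulo $p_k$. The digit property, applied to~\eqref{eq:lin1} and~\eqref{eq:lin2}, gives $b_1=b_2$ and $b_3+b_4\equiv2b_1$. Thus $b_1+b_3+b_4\equiv3b_1$, and by~\eqref{eq:beh} all four digits are equal. This contradiction completes the proof.
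\end{IEEEproof}

\section{$(0,t,\varepsilon)_\bT$-Correcting Codes}\label{sec:codes}

\subsection{A Bound Based on Block Codes}

We first prove a converse to Corollary~\ref{cor:block}. Like~\cite[Thm.~15]{WS}, it divides the inputs into classes on which a code over sets becomes a block code. The alphabet there has size $2^\varepsilon$. Ours is polynomial in $L$, and the condition $L>3\log M+\varepsilon$ is not needed.

\begin{theorem}\label{th:lower}
Let $0<\beta<1$, and assume that $\bT=\bD$ or $\varepsilon\ge2$. Put $e=\varepsilon$ if $\bT=\bD$, and $e=\floor{\varepsilon/2}$ otherwise. Let $I=\sum_{i=0}^e\binom Li$, $q=\ceil{I/2}$ and $n=2^{-\varepsilon-2}M$. Then
\[
r_\bT(t,\varepsilon)\ge\red_q(n,w+1)-o(1).
\]
In particular,
\begin{equation}\label{eq:lowerD}
r_\bD(t,\varepsilon)\ge\floor{t/2}\log M+\ceil{t/2}\,\varepsilon\log L-O(1).
\end{equation}
\end{theorem}

\begin{IEEEproof}
For $\bT=\bD$, a \emph{ball} is the set of supersequences in $V$ of a string of length $L-\varepsilon$. Such a set has exactly $I$ elements~\cite{Lev01}. For the other types, a ball is a Hamming ball of radius $e$. In both cases there are at least $2^{L-\varepsilon}$ balls, each of size $I$, and every sequence lies in at most $I$ of them.

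Take a maximal family of disjoint $q$-subsets of $V$, each contained in a ball. Call them \emph{cells}, fix an order on them, and let $U$ be their union. By maximality, at least half of every ball lies in $U$. Counting incidences gives $|U|\ge\eta2^L$, where $\eta=2^{-\varepsilon-1}$.

Call an input \emph{rich} if it meets at least $n=\eta M/2$ cells in exactly one sequence. Draw a uniformly random input one sequence at a time, and track the number of cells met exactly once. Given the past, this number increases by one with probability at least $\eta-qM2^{-L}$, decreases by one with probability at most $qM/(2^L-M)$, and otherwise stays the same. Each increment thus has conditional mean at least $\eta-o(1)$. By the Azuma--Hoeffding inequality, all but a fraction $2^{-\Omega(M)}$ of the inputs are rich.

In a rich input, consider the first $n$ cells that are met exactly once, and let each of these $n$ sequences vary within its cell. This does not change the size of the intersection with any cell. It therefore partitions the rich inputs into classes, each identified with $[q]^n$.

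Two members of a class that differ in at most $w$ cells have a common output. For deletions, we reduce both sequences in each such cell to the string that defines a ball containing the cell. For the other types, we split the cells into two groups of size at most $t$. We change the first input to agree with the second on one group, and the second to agree with the first on the other. A code therefore has at most $A_q(n,w+1)$ members in each class, so
\[
2^{-r_\bT(t,\varepsilon)}\le2^{-\red_q(n,w+1)}+2^{-\Omega(M)} .
\]
The Gilbert--Varshamov bound gives $\red_q(n,w+1)=O(\log M)$, and the first claim follows.

Finally, the Hamming bound, applied after puncturing one coordinate when $t$ is odd, gives
\[
\red_q(n,t+1)\ge\floor{t/2}\log n+\ceil{t/2}\log q-O(1).
\]
For deletions $q=\Theta(L^\varepsilon)$, which proves~\eqref{eq:lowerD}.
\end{IEEEproof}

\subsection{The Optimal Redundancy}

We can now prove the main result. Recall that $L=\beta^{-1}\log M$, so all the error terms below are $o(\log M)$.

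\begin{theorem}\label{th:main}
Let $0<\beta<1/2$ and $\bT\in\{\bS,\bD,\bL\}$.
\begin{enumerate}
\item If $\varepsilon=1$ or $t=1$, then
\[
r_\bS(t,\varepsilon)=t\log M+t\varepsilon\log L+O(1).
\]
Also, $r_\bD(2,1)=\log M+\log L+O(1)$.
\item If $w\le4$, then for every $\varepsilon$,
\[
r_\bT(t,\varepsilon)=\floor{w/2}\log M+O(L^{2/3}\log L).
\]
\item If $w\ge2$, then for every $\varepsilon$,
\[
r_\bT(t,\varepsilon)\le\Bigl(w-2+\frac1{w-1}+o(1)\Bigr)\log M .
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The lower bounds come from Lemma~\ref{lem:packing} and~\eqref{eq:lowerD}. We prove the upper bounds.

1) Let $\bT=\bS$ and $\varepsilon=1$. Read a tuple as a binary word of length $ML$. The ordered channel changes at most $t$ of its bits. The cosets of a $t$-error-correcting BCH code thus partition $V^M$ into at most $2^{t\ceil{\log(ML+1)}}$ ordered codes, and Corollary~\ref{cor:order} applies.

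In the other two cases $w=2$. For $b\le\log M$, identify an alphabet of size $2^b$ with an additive subgroup of $\F_M=\{\alpha_1,\dots,\alpha_M\}$. The map $u\mapsto(\sum_iu_i,\sum_i\alpha_iu_i)$ takes at most $2^bM$ values, and its fibers have distance at least $3$. Hence
\begin{equation}\label{eq:three}
\red_{2^b}(M,3)\le\log M+b .
\end{equation}
For $\varepsilon$ substitutions, the BCH syndrome is a proper coloring with $b=\varepsilon\ceil{\log(L+1)}$. For one deletion, the Varshamov--Tenengolts checksum is a proper coloring with $b=\ceil{\log(L+1)}$~\cite{Lev66}. Apply Corollary~\ref{cor:block}.

2) Use Corollary~\ref{cor:block} with $q=2^{\ceil{\log\Delta}}$, so that $\log q=O(\log\log M)$. For $w=1$, one parity symbol gives $\red_q(M,2)\le\log q$. For $w=2$ use~\eqref{eq:three}, and for $w\in\{3,4\}$ use Theorem~\ref{th:block}.

3) Take a prime $q\in[\Delta,2\Delta]$, and the least prime $m$ with $q^m\ge M$. Since $\log M/\log q\to\infty$, the prime number theorem gives $m\log q=(1+o(1))\log M$. For large $L$, Lemma~\ref{lem:YD} applies with $d=w+1$. Shorten its code to length $M$ and use Corollary~\ref{cor:block}.
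\end{IEEEproof}

The next corollary answers the question in the remark that follows~\cite[Thm.~15]{WS}.

\begin{corollary}\label{cor:question}
For $0<\beta<1/2$ and all $t,\varepsilon\ge1$, we have $r_\bS(t,\varepsilon)-r_\bD(t,\varepsilon)\ge(1-o(1))\log M$.
\end{corollary}

\begin{IEEEproof}
Theorem~\ref{th:main} gives $r_\bD(t,\varepsilon)\le(t-1+o(1))\log M$, by part~2 for $t=1$ and by part~3 for $t\ge2$. Compare this with Lemma~\ref{lem:packing}.
\end{IEEEproof}

The same method settles the substitution model of~\cite{Sliced,Robust}.

\begin{corollary}\label{cor:sliced}
For $0<\beta<1/2$ and every $t$, the least redundancy of a code over sets that corrects $t$ substitutions in total, distributed arbitrarily among the sequences, is $t\log(ML)+O(1)$.
\end{corollary}

\begin{IEEEproof}
Such a code is $(0,t,1)_\bS$-correcting, so Lemma~\ref{lem:packing} gives the lower bound. The BCH cosets used above correct any $t$ substitutions in a tuple. The proof of Corollary~\ref{cor:order}, with $\ell=2t$, then gives the upper bound.
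\end{IEEEproof}

\begin{remark}
We have not determined the leading term for $w\ge5$, except for substitutions with $\varepsilon=1$. When $\bT=\bD$ or $\varepsilon\ge2$, Corollary~\ref{cor:block} and Theorem~\ref{th:lower} give
\[
\red_{q}(2^{-\varepsilon-2}M,w+1)-o(1)\le r_\bT(t,\varepsilon)\le\red_{\Delta}(M,w+1)+O(1),
\]
where both $q$ and $\Delta$ have the order of a positive power of $\log M$. The remaining gap is thus that of the classical problem of nonbinary codes with fixed distance~\cite{YD,Yek}, over polylogarithmic alphabets. The range $\beta\ge1/2$ also remains open.
\end{remark}

\subsection{Explicit Code Constructions}\label{sec:explicit}

Theorem~\ref{th:order} provides no efficient encoder. We now show that the leading term of the Gilbert--Varshamov bound can be reached in polynomial time. Since $2^L=M^{1/\beta}$, a search over single sequences takes $\poly(M)$ time. The degrees of the polynomials in this subsection depend on the fixed parameters.

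The construction combines three known ideas. A few recognizable anchor sequences carry a hash of the others, as in~\cite{Anchor,Robust}. The hash is a residue modulo an integer chosen by the encoder, as in syndrome compression~\cite{SGB}. The choice of this integer carries data, which is the seed recycling of Bui et al.~\cite{Seed}.

\begin{theorem}\label{th:explicit}
For $0<\beta<1$ and $\bT\in\{\bS,\bD,\bL\}$, there is a $(0,t,\varepsilon)_\bT$-correcting code of redundancy at most $w\log M+O(\log L)$, with deterministic encoding and decoding in $\poly(M)$ time.
\end{theorem}

\begin{IEEEproof}
\textbf{Step 1: Anchors.} Fix an integer $k>2w\beta/(1-\beta)$, and let $a=\floor{2^L/(kM\Delta)}$. Greedily choose $ka$ sequences, called \emph{anchors}, at pairwise edit distance more than $2\varepsilon$. Split them into sets $A_1,\dots,A_k$ of size $a$. Let $V_0$ consist of the sequences at distance more than $2\varepsilon$ from all anchors. Then $|V_0|\ge2^L(1-1/M)$, and so
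\[
\binom{|V_0|}{M-k}\Big/\binom{2^L}{M-k}\ge\Bigl(1-\frac{2^L/M}{2^L-M}\Bigr)^M=\Omega(1).
\]
Since $\binom{2^L}{M}\le\binom{2^L}{M-k}\bigl(2^L/(M-k)\bigr)^k$, it follows that
\begin{equation}\label{eq:anchors}
\binom{|V_0|}{M-k}a^k\ge L^{-O(1)}\binom{2^L}{M}.
\end{equation}
A codeword will consist of a \emph{body}, which is an $(M-k)$-subset of $V_0$, and one anchor from each $A_j$.

\textbf{Step 2: Rivals.} A \emph{rival} of a body $S$ is another body that has a common output with $S$. A body has at most $M^tL^{O(1)}$ outputs. Given an output, a body producing it is determined by the at most $t$ pairs (sent string, received string) of its altered sequences, together with one bit per pair stating whether the received string was also sent and left unaltered. Each pair has at most $ML^{O(1)}$ choices. For deletions it has only $L^{O(1)}$ choices, because the received string must be one of at most $t$ short strings. Thus $S$ has at most $M^wL^{O(1)}$ rivals, and they can be listed in $\poly(M)$ time.

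Every rival $S'$ satisfies $|S\setminus S'|\le2t$. Indeed, a sequence of $S\setminus S'$ is either altered, or equal to the altered form of a sequence of $S'$.

\textbf{Step 3: The hash.} Assign the first $2^L$ primes to the sequences of $V$. Let $\Pi(S)$ be the product of the primes assigned to the members of $S$. A prime $p$ is \emph{good} for $S$ if $\Pi(S')\not\equiv\Pi(S)\pmod p$ for every rival $S'$. A prime that is not good either divides $\Pi(S)$, or divides
\[
\Pi(S\setminus S')-\Pi(S'\setminus S)
\]
for some rival $S'$. This difference is a nonzero integer of $O(L)$ bits, so it has $O(L)$ prime factors. Hence there is a constant integer $c$ such that at most $J=M^wL^c$ primes are not good for any given body. At least $J$ of the first $2J$ primes are therefore good. Let $P=O(J\log J)$ be the $(2J)$th prime. The choice of $k$ ensures that $a^k\ge2JP$ for large $L$.

\textbf{Step 4: Encoding.} A message is a triple $(S,i,u)$, where $S$ is a body, $i\in[J]$, and $1\le u\le\floor{a^k/(2JP)}$. Bodies are ranked and unranked in polynomial time~\cite{Cover}. The encoder finds the $i$th good prime $p$ for $S$. It then uses the $a^k$ choices of anchors to record the position of $p$ among the first $2J$ primes, the residue $\Pi(S)\bmod p$, and $u$. The number of messages is at least
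\[
\binom{|V_0|}{M-k}\frac{a^k}{4P}.
\]
By~\eqref{eq:anchors}, the redundancy is at most $\log P+O(\log L)=w\log M+O(\log L)$.

\textbf{Step 5: Decoding.} A received string within distance $\varepsilon$ of an anchor can only have come from that anchor. The decoder thus recovers the $k$ anchors, and with them $p$, the residue, and $u$. The remaining strings form an output of $S$. The decoder lists all bodies that can produce this output. Each of them other than $S$ is a rival of $S$, so only $S$ has the recorded residue. Finally, the decoder lists the good primes for $S$ and recovers $i$ from $p$.
\end{IEEEproof}

We end with an observation on $(s,t,\bullet)_\bT$-correcting codes, for fixed $s$. Let $\delta=s+w$. The BCH-based codes of~\cite[Const.~2]{Lenz} have redundancy at most $\delta L$, which is optimal up to an additive constant by~\cite[Cors.~5 and~7]{WS} when $s\ge1$. Wei and Schwartz note that no polynomial-time encoder was known for them, and their own construction uses about $4\delta\log\log M$ further bits. Enumerative coding~\cite{Cover} removes this term, although its running time can be much larger than their $O(M^3\log M)$.

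\begin{proposition}\label{prop:bullet}
For $0<\beta<1$, there is an $(s,t,\bullet)_\bT$-correcting code of redundancy at most $\delta L$, with deterministic encoding and decoding in $\poly(M)$ time.
\end{proposition}

\begin{IEEEproof}
Identify $V$ with $\F_{2^L}=\{v_1,\dots,v_{2^L}\}$. Let $h(x)=(x,x^3,\dots,x^{2\delta-1})$, and call $\sum_{x\in S}h(x)$ the syndrome of $S$. By the BCH bound, distinct $M$-sets with equal syndromes have a symmetric difference of size more than $2\delta$. The strings of length $L$ in an output form a set whose symmetric difference with the input has size at most $\delta$. The $M$-sets with a given syndrome therefore form a code, which is decoded by trying $O(2^{\delta L})=\poly(M)$ corrections.

Let $F(j,m,\sigma)$ count the $m$-subsets of $\{v_1,\dots,v_j\}$ with syndrome $\sigma$. Then
\[
F(j,m,\sigma)=F(j-1,m,\sigma)+F(j-1,m-1,\sigma-h(v_j)).
\]
For $m\le M$, this table has $\poly(M)$ entries of $O(ML)$ bits each. Choose $\sigma$ to maximize $F(2^L,M,\sigma)$, which is then at least $2^{-\delta L}\binom{2^L}{M}$. To encode an index, follow the recursion downward from $j=2^L$. Omit $v_j$ if the index is at most the first summand, and otherwise include $v_j$ and subtract that summand from the index. Reversing this procedure recovers the index from the set.
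\end{IEEEproof}

\end{document}
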